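# Stochastic Resonance in Slowly Modulated, Underdamped Bistable Systems: The Exact Non-perturbative Response

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the periodic state of a noisy, underdamped particle in a modulated double well when the damping $\eta$ and the frequency $\omega$ are small. The result holds at every temperature and for every forcing amplitude that preserves bistability. The limiting response depends on $\eta$ and $\omega$ only through $\omega/\eta$, and it is given by quadratures when this ratio is large. We prove that the amplitude of the noise-averaged trajectory is never independent of temperature in this limit, contrary to what earlier simulations suggested. Under explicit conditions it rises and passes through a maximum. For large $\omega/\eta$ the resonant temperature involves neither the frequency nor the damping. In that regime we also find a range of subthreshold amplitudes for which synchronized hopping carries all the probability as the temperature tends to zero.

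## I. Introduction

A bistable system can follow a periodic signal better when some noise is present. This effect, stochastic resonance (SR) [1,2], is usually explained by a match between the thermal hopping time and half the driving period. Its standard signature is a maximum in the amplitude of the noise-averaged trajectory as the temperature varies.

We study this signature for the Langevin equation
$$\frac{d^2x}{dt^2}+\eta\frac{dx}{dt}-x+x^3=A\cos\omega t+\zeta(t),\qquad \mathbb E\,\zeta(t)\zeta(t')=2T\eta\,\delta(t-t').\tag{1}$$
Throughout, $0<A<A_c=2/(3\sqrt3)$, so the potential has two wells at all times.

Ray and Sengupta [3] simulated Eq. (1) around $A=0.1$, $\eta=\omega=0.03$. They reported that the amplitude does not depend on temperature, and attributed this to the smallness of $T\eta$. Their regime is difficult analytically because the forcing, the temperature and the barrier height are comparable.

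Other work on underdamped SR uses simulation [4], linear response [5], a weak-signal approximation in the energy variable [6], or numerical continued fractions [7]. Jung and Hänggi [8] obtained the general form of the asymptotic state and its spectrum. The rigorous small-noise theory [9] concerns overdamped motion. For a fixed Hamiltonian, Kramers' energy diffusion [10] has been justified as a diffusion on a graph [11]. For a slowly changing Hamiltonian without noise, Neishtadt [12] justified averaging through a separatrix crossing. Here the noise and the moving separatrix must be treated together, in a periodic state that results from infinitely many crossings.

Our aim is to find that state without expanding in $A$ or $T$, and to decide how the amplitude depends on temperature. We are not aware of an earlier solution. Section II states the results and proves them. Section III summarizes them and describes their limits.

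## II. Stochastic Resonance in Underdamped Systems: Slow Modulation and Weak Damping Regime

When $\eta$ and $\omega$ are small, the particle completes many oscillations before its orbit changes. It can change wells by diffusing to the separatrix, or because the separatrix moves across its orbit. The ratio $\omega/\eta$ measures the competition between these mechanisms.

Put $s=\omega t$ modulo $2\pi$, and let a dot denote $d/ds$. Define
$$F=A\cos s,\qquad V=\tfrac14x^4-\tfrac12x^2-Fx,\qquad H=\tfrac12p^2+V,$$
$$L=p\partial_x-V'\partial_p,\qquad Q=T\partial_p^2-p\partial_p .$$
The periodic probability density $\rho(s,x,p)$ satisfies
$$\omega\partial_s\rho+L\rho=\eta\,\partial_pG,\qquad G=p\rho+T\partial_p\rho.\tag{2}$$

We use the following standard facts at fixed parameters. The Lyapunov and minorization method [14], applied to powers of $1+\frac12p^2+\frac14x^4-\frac12x^2+\frac\eta2xp+\frac{\eta^2}4x^2$, gives a unique attracting periodic law with all moments finite. Its density is smooth by Hörmander's theorem. The constants in the local hypoelliptic estimates grow only polynomially, so $\rho$ and its derivatives decay rapidly.

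An integral without differentials is over $(s,x,p)$, and $\|\cdot\|$ is the $L^2$ norm. The noise-averaged trajectory, its harmonics and its amplitude are
$$m(s)=\iint x\rho\,dx\,dp,\qquad m_n=\frac1\pi\int_0^{2\pi}m\,e^{-ins}ds,\qquad R=|m_1|.$$

Let $x_\pm(F)$ be the minima of $V$ and $x_b(F)$ the barrier top, so that $F=x_b^3-x_b$. With $\xi=x-x_b$, the energy measured from the barrier is
$$h=\tfrac12p^2+U,\qquad U=-\tfrac14\xi^2\left[2(1-x_b^2)-(\xi+2x_b)^2\right].\tag{3}$$
The separatrix $h=0$ divides the plane into two wells, $k=\pm$, and an outer region, $k=0$. The area $S(F)$ of its right loop satisfies
$$S(0)=\frac43,\qquad S'(F)=\oint\xi\,dt=2\sqrt2\,\arccos\frac{\sqrt2\,x_b}{\sqrt{1-x_b^2}}.\tag{4}$$
Thus $S$ is increasing and strictly convex, and
$$S(F)-S(-F)=2\sqrt2\,\pi F.\tag{5}$$
Write $S_\pm=S(\pm F)$ and $S_0=S_++S_-$. The function $S_0$ is even and increases strictly with $|F|$.

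For an orbit of the frozen Hamiltonian, let $I=\oint p\,dx$ be its action, $\tau$ its period and $\langle\cdot\rangle$ the time average along it. The period diverges like $|\ln|h||$ at the separatrix. We have $\iint g\,dx\,dp=\sum_k\int\langle g\rangle\,dI$, and
$$\partial_pI=p\tau,\qquad \partial_sI=-\dot F\tau\,(x-\langle x\rangle),\qquad \langle p^2\rangle=I/\tau,\qquad \langle Qw(I)\rangle=-Iw'+T(I\tau w')'.\tag{6}$$

Call $f$ *admissible* if $f\in L^1\cap L^2$, $\partial_pf\in L^2$ and $Lf=0$. It is then a function $f_k(s,I)$ in each region, and
$$\|\partial_pf\|^2=\sum_k\iint I\tau\,|\partial_If_k|^2\,dI\,ds.$$
Hence, for almost every $s$, each $f_k$ has a limit at the separatrix. The three limits agree, because $f$ is absolutely continuous on almost every line $x=\text{const}$.

To describe large $\omega/\eta$, divide the orbits into three classes.

- The two *cores* consist of the well orbits with $I<S(-A)$.
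- The *exterior* consists of the outer orbits with $I>S_0(A)$.
- The remaining orbits are *swept* by the separatrix. We label them by $u\in[0,A]$, where $I=S(u)$ or $S(-u)$ in either well, and $I=S_0(u)$ outside.

Let $\bar\tau_k(I)=\frac1{2\pi}\int\tau_k(s,I)\,ds$, integrated over the phases at which the orbit $(k,I)$ exists. By symmetry $\bar\tau_-=\bar\tau_+$. Set
$$B(u)=\frac{2S(u)\,\bar\tau_+(S(u))}{S'(u)}+\frac{2S(-u)\,\bar\tau_+(S(-u))}{S'(-u)}+\frac{S_0(u)\,\bar\tau_0(S_0(u))}{S_0'(u)},\tag{7}$$
and define the effective energy
$$\mathcal E=\begin{cases}-\displaystyle\int_I^{S(-A)}\frac{dI'}{\bar\tau_+(I')}&\text{in the cores},\\[3mm] -\displaystyle\int_u^A\frac{2\sqrt2\,\pi v}{B(v)}\,dv&\text{on the swept orbits},\\[3mm] \displaystyle\int_{S_0(A)}^I\frac{dI'}{\bar\tau_0(I')}&\text{in the exterior}.\end{cases}\tag{8}$$

**Theorem 1.** *Let $\eta,\omega\to0$ with $\eta\ge\omega^2|\ln\omega|^6$ and $\omega/\eta\to\nu\in[0,\infty]$. Then $\rho$ converges weakly to a density $f^\nu$. Every harmonic $m_n$ converges to that of $f^\nu$, locally uniformly in $T>0$.*

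*(i) For $\nu=0$, the limit is the instantaneous Gibbs density.*

*(ii) For $0<\nu<\infty$, it is the unique admissible function of unit mass such that*
$$\nu\int f\,\partial_s\phi=\int(pf+T\partial_pf)\,\partial_p\phi\tag{9}$$
*for all periodic, compactly supported $\phi\in H^1$ with $L\phi=0$. This is the weak form of the one-dimensional equation*
$$\nu\,\partial_sf_k=\partial_Ij_k,\qquad j_k=I\,(f_k+T\tau_k\partial_If_k),\tag{10}$$
*with $f_+=f_-=f_0$ and $j_0=j_++j_-$ at the moving endpoints $I=S_k$.*

*(iii) For $\nu=\infty$,*
$$f^\infty=Z^{-1}e^{-\mathcal E/T},\tag{11}$$
*where $Z$ is independent of $s$. The limiting $m(s)$ depends on $s$ only through $F$, so it has no phase lag.*

Let $R_\nu(T)$ be the amplitude of $f^\nu$. The energy $\mathcal E$ has minima at the two well bottoms and a third minimum at $u=0$. Their depths are
$$W_{\rm w}=\int_0^{S(-A)}\frac{dI}{\bar\tau_+(I)},\qquad W_{\rm h}=\int_0^A\frac{2\sqrt2\,\pi u}{B(u)}\,du .$$
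In the third state the particle has action $4/3$, occupies the deeper well, and hops whenever $F$ changes sign. The amplitudes of the well states and the hopping state are
$$R_{\rm w}=\frac1\pi\int_0^{2\pi}x_+\cos s\,ds,\qquad R_{\rm h}=\frac2\pi\int_{-\pi/2}^{\pi/2}\langle x\rangle_{k=+,\,I=4/3}\,\cos s\,ds.$$
Finally, put $\nu_*=\min_sS_+/|\dot S_+|$.

**Theorem 2.**

*(a) For every $A$ and $\nu$, $R_\nu(T)=O(T^{-1/2}\ln T)$ as $T\to\infty$, and $R_\nu$ is not identically zero. In particular, it is never constant.*

*(b) Suppose that $0<\nu<\nu_*$, or that $\nu=\infty$ and $W_{\rm w}>W_{\rm h}$. Then*
$$R_\nu(T)=R_{\rm w}+\kappa T+O(T^2)\quad(T\to0),$$
*with $\kappa>0$ given by Eq. (20). Hence $R_\nu$ attains its maximum at a finite positive temperature. For small $\nu$ this maximum exceeds $4/\pi$, whereas $R_{\rm w}\le3A/4$.*

*(c) Suppose that $\nu=\infty$ and $W_{\rm h}>W_{\rm w}$. As $T\to0$, the law concentrates on the hopping state, and $R_\infty(T)\to R_{\rm h}>A$.*

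*(d) We have $W_{\rm w}>W_{\rm h}$ for all small $A$, and $W_{\rm h}>W_{\rm w}$ for all $A$ sufficiently close to $A_c$.*

For $A=0.1$, Eq. (4) gives $\nu_*\ge3/2$. To see this, use $S\ge4/3$ and $S'\le2\sqrt2\pi$ for $F\ge0$, and $S\ge4/3-\sqrt2\pi A$ and $S'\le\sqrt2\pi$ for $F\le0$. Part (b) therefore covers the amplitude and the ratio $\nu=1$ used in Ref. [3]. By Theorem 1, there are then temperatures $T_1<T_2<T_3$ for which Eq. (1) itself has $R(T_2)>\max\{R(T_1),R(T_3)\}$ whenever $\eta=\omega$ is small enough.

Subsections A–C prove Theorem 1, and Subsection D proves Theorem 2.

### A. Uniform Bounds

Constants here are independent of $\eta$ and $\omega$ in the range $\omega^2\le\eta\le1$, and locally uniform in $T$.

*Moments.* For $H\ge1$ write $\lambda=H^{1/4}$, $x=\lambda X$ and $p=\lambda^2P$. The scaled orbit is
$$\tfrac12P^2+\tfrac14X^4-\tfrac12\lambda^{-2}X^2-F\lambda^{-3}X=1.\tag{12}$$
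It depends smoothly on $(s,1/\lambda)$, including at $1/\lambda=0$.

Say that a function has order $r$ if it is $\lambda^r$ times a smooth function of $(s,X,P,1/\lambda)$. Then $I\asymp\lambda^3$, and $\tau$ has order $-1$. The operators $\partial_s$ and $Q$ do not raise the order. Since $L/\lambda$ is a smooth, nonvanishing field along (12), solving $LY=g$ with $\langle g\rangle=\langle Y\rangle=0$ lowers the order by one.

Let $w(I)\ge0$ be smooth, equal to $I^n$ for large $I$, and supported in $H\ge1$. By (6), $\langle\partial_sw\rangle=0$. We may therefore solve
$$LY_1=-\partial_sw,\qquad LY_2=\langle Qw\rangle-Qw,$$
with $Y_1,Y_2$ of order $3n-1$. Then
$$(\omega\partial_s+L+\eta Q)(w+\omega Y_1+\eta Y_2)=\eta\langle Qw\rangle+(\omega\partial_s+\eta Q)(\omega Y_1+\eta Y_2)\le\eta\,(C-w/2).$$
The inequality uses (6) and $\omega^2,\omega\eta,\eta^2\le\eta$. The left side integrates to zero against $\rho$. Thus every phase-averaged moment is uniformly bounded.

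*The $L^2$ norms.* Multiplying (2) by $\rho$ gives
$$2T\|\partial_p\rho\|^2=\|\rho\|^2.\tag{13}$$
To bound the right side we use an interaction functional of Bony's type [15]. Let $n_i=\int p^i\rho\,dp$ and $N=\int_{-\infty}^xn_0\,dx'\in[0,1]$. Equation (2) gives
$$\omega\partial_sN=-n_1,\qquad \omega\partial_sn_1+\partial_xn_2=-V'n_0-\eta n_1.$$
Integrating $\partial_s(n_1N)$ over $s$ and $x$ yields
$$\iint(n_0n_2-n_1^2)\,ds\,dx=\iint(V'n_0+\eta n_1)N\,ds\,dx\le C.$$

Write $n_0n_2-n_1^2=n_0^2\sigma^2$, where $\sigma^2$ is the conditional variance of $p$. At least three quarters of the mass at $(s,x)$ lies in a $p$-interval of length $4\sigma$. By Cauchy–Schwarz, $n_0^2\le8\sigma\int\rho^2dp$, and so
$$n_0^2\le4\,(n_0^2\sigma^2)^{1/3}\Big(\int\rho^2dp\Big)^{2/3}.$$
Hölder's inequality gives $\|n_0\|^2\le C\|\rho\|^{4/3}$. Nash's inequality in $p$, Hölder's inequality and (13) now give
$$\|\rho\|^2\le C\|n_0\|^{4/3}\|\partial_p\rho\|^{2/3}\le C\|\rho\|^{14/9}.$$
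Hence $\rho$ and $\partial_p\rho$ are bounded in $L^2$.

*Fisher information.* Multiply (2) by $\ln(1+\rho/\delta)$. This gives
$$T\int\frac{|\partial_p\rho|^2}{\rho+\delta}=\int\big[\rho-\delta\ln(1+\rho/\delta)\big]\le2\pi .$$
Letting $\delta\to0$, we obtain
$$\int|\partial_p\rho|^2/\rho\le2\pi/T.\tag{14}$$

*Limits.* Take any sequence as in Theorem 1, allowing $T$ to converge to a positive value. Along a subsequence, $\rho\to f$ and $\partial_p\rho\to\partial_pf$ weakly in $L^2$. Equation (2) gives $Lf=0$, so $f$ is admissible. The moment bounds give unit mass for almost every $s$, finite moments, and convergence of every $m_n$. The bound (14) passes to $f$ by convexity. It remains to identify $f$.

For compactly supported $\phi\in H^1$, Eq. (2) reads
$$\int\rho\,(\omega\partial_s\phi+L\phi)=\eta\int G\,\partial_p\phi.\tag{15}$$
If $\nu<\infty$ and $L\phi=0$, dividing by $\eta$ and taking the limit gives (9).

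For $\nu=0$, Eq. (9) says that $\sum_k\iint j_k\,\partial_I\phi\,dI\,ds=0$. Inside any one region, $\partial_I\phi$ can be an arbitrary smooth function of compact support. Thus $j_k=0$, and continuity at the separatrix proves (i).

### B. Modulation and Damping on the Same Time Scale

To prove (ii) we must show uniqueness. The variable $y=I/S_k$ maps the orbits to a fixed graph with three edges meeting at $y=1$. Put $\Theta_k=S_k+\nu\dot S_k$. By (6), Eq. (9) becomes
$$\mathcal B(f,\phi):=\sum_k\iint\big[\nu S_kf\,\phi_s-y\,(\Theta_kf+T\tau f_y)\,\phi_y\big]\,dy\,ds=0.$$
Every compactly supported Lipschitz function of $(s,y)$ on the graph is an allowed test function, since its phase-space gradient is $O(\tau)$.

Let $g$ be the difference of two solutions. It has zero total mass.

*Step 1: $|g|$ is a solution.* We use Kato's argument. Near the vertex, $\tau\asymp1+|\ln|1-y||$ uniformly in $s$. The local energy space, with squared norm $\sum_k\int(g^2+y\tau g_y^2)\,dy$, is therefore independent of $s$, and Lipschitz functions are dense in it. The equation puts $\partial_s(S_kg)$ in $L^2$ of its dual. Mollification in $s$ and Friedrichs' commutator lemma then justify the chain rule.

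Test with $\beta'(g)\phi$, where $\phi\ge0$ and $\beta(g)=(g^2+\delta^2)^{1/2}$:
$$\sum_k\iint\big[\nu S_k\beta\,\phi_s-y(\Theta_kg+T\tau g_y)\beta'\phi_y\big]\,dy\,ds=\sum_k\iint\big[Ty\tau\beta''g_y^2+y\Theta_kg\beta''g_y+\nu\dot S_k(g\beta'-\beta)\big]\phi\,dy\,ds.$$
The first term on the right is nonnegative. The others vanish as $\delta\to0$, since $g\beta''\to0$ boundedly and $|g\beta'-\beta|\le\delta$. Thus $\mathcal B(|g|,\phi)\ge0$.

Let $\chi_r=\chi(y/r)$ be a smooth cutoff at infinity. After one integration by parts, $\mathcal B(|g|,\chi_r)$ is bounded by a constant times the mass of $|g|$ in $y\ge r$. For $0\le\phi\le1$ and large $r$, it follows that
$$0\le\mathcal B(|g|,\phi)\le\mathcal B(|g|,\chi_r)\to0.$$

*Step 2: a nonzero $g$ vanishes at the vertex.* By Step 1, the positive and negative parts of $g$ are solutions. Inside an edge the equation is parabolic with smooth coefficients. By the strong maximum principle and periodicity, on each edge $g$ is everywhere positive, everywhere negative, or zero.

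If $g\not\equiv0$, its zero mass forces opposite signs on two edges, at least one of which is a well. By continuity, $g=0$ at the vertex for almost every $s$.

*Step 3: contradiction.* In that well let $\Delta=V(x_b)-V(x_k)$ and $z=(H-V(x_k))/\Delta\in[0,1]$. Take $\phi=e^{Mz}-e^M$ there, and $\phi=0$ elsewhere. Integration by parts in $p$ has no boundary term, because $g$ vanishes on the separatrix. Hence
$$0=\int_{\rm well}|g|\,\frac{Me^{Mz}}\Delta\left[T-\nu\dot F\big(\langle x\rangle-x_k-z(x_b-x_k)\big)+\Big(\frac{TM}\Delta-1\Big)\frac I\tau\right].$$
The middle term in the bracket is bounded, and tends to zero uniformly as $z\to0$ or $z\to1$. Away from these endpoints $I/\tau$ is bounded below. For large $M$ the bracket is therefore positive, so $g=0$ in the well. This contradiction proves (ii).

### C. Modulation Faster than Damping

Now let $\nu=\infty$.

*Step 1: the conserved labels.* Divide (15) by $\omega$, with $\phi(s,I)$ supported inside one region. In the limit, $\partial_sf_k=0$ at fixed $I$.

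A well orbit exists on a connected set of phases, so $f_\pm$ depend on $I$ alone. The same holds for $f_0$ on each half-period $0<s<\pi$ and $\pi<s<2\pi$. These functions are locally $H^1$ in $I$. Continuity at the separatrix gives, on both half-periods,
$$f_+(S(F))=f_-(S(-F))=f_0(S_0(F)).$$
Since $S_0$ is even, the five orbits with label $u$ carry a single value $r(u)$. Letting $u\to A$ shows that $r(A)$ equals the boundary values of both cores and of the exterior. Thus $f$ is a time-independent continuous function on a graph with four edges.

*Step 2: a corrector.* Let $\phi$ be a function on this graph that vanishes at infinity, with derivative smooth and compactly supported inside one edge. In region $k$, write $\phi=\Phi_k(I)$. We claim that
$$\int G\,\partial_p\phi\to0.\tag{16}$$

Measure time $t$ along each orbit from an outer turning point, and put
$$K=\dot F\Big[\tau\int_0^tx\,dt'-t\oint x\,dt'\Big].$$
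This function is single-valued, and $LK=-\partial_sI$. Let $d=|\xi|+|p|$ and $\ell_h=1+|\ln|h||$. On the support of $\Phi_k'$,
$$|K|\le C\ell_h^2,\qquad|\partial_sK|+|\partial_pK|\le C\ell_h^2\,d/|h|.\tag{17}$$

To prove (17), use (3) to write $U=-q^2/2$ near the saddle, with $q(x,F)$ analytic and $\mu=\partial_xq>0$. In the coordinates $a=p+q$ and $b=p-q$,
$$h=ab/2,\qquad L=\mu\,(a\partial_a-b\partial_b).$$
If $g/\mu=\sum g_{ij}a^ib^j$ is analytic, then $LY=g$ is solved by
$$Y=\sum_{i\ne j}\frac{g_{ij}}{i-j}a^ib^j+\ln|a|\sum_ig_{ii}(2h)^i .$$
An orbit enters a small box $|a|,|b|\le c$ at $|a|=2|h|/c$ and leaves it at $|a|=c$. Outside the box, travel times are smooth and bounded.

Taking $g=1$ and $g=x$ shows that $K$ is locally a polynomial of degree at most two, with smooth coefficients, in $\ln|h|$ and, inside the box, $\ln|a|$. Now (17) follows from $|\ln|a||\le C\ell_h$, $1/|a|=|b|/(2|h|)$, and $|h|+|\partial_sh|+|\partial_ph|\le Cd$.

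*Step 3: mass near the separatrix.* For small $\epsilon$, the strip $|h|\le\epsilon$ has area $O(\epsilon|\ln\epsilon|)$. Moreover,
$$\int_{|h|\le\epsilon}\rho\le C\epsilon^{3/4},\qquad\int_{|h|\le\epsilon}\rho\,d\le C\epsilon|\ln\epsilon|.\tag{18}$$

Indeed, $\iint(\sup_p\rho)^2\,ds\,dx\le\|\rho\|\,\|\partial_p\rho\|\le C$. At fixed $x$, the strip has $p$-length $l(x)\le C\epsilon(\epsilon+|U|)^{-1/2}$. Since $U$ has a double zero at $\xi=0$ and two simple zeros,
$$\int l^2dx\le C\epsilon^{3/2},\qquad\int\xi^2l^2dx\le C\epsilon^2|\ln\epsilon|.$$
Cauchy–Schwarz and $d\le C(|\xi|+|h|^{1/2})$ give (18).

*Step 4: proof of (16).* Let $\delta=\omega^{4/3}$ and $\ell=|\ln\omega|$. Choose a smooth cutoff $\chi=\chi(h/\delta)$ that vanishes for $|h|\le\delta$ and equals one for $|h|\ge2\delta$. Put $\psi=\chi\Phi_k'K$. Then
$$L\psi=-\chi\,\partial_s\phi,\qquad|\partial_s\phi|\le C\ell_h,\qquad|\partial_s\psi|+|\partial_p\psi|\le C\ell^3d/|h|.$$
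Using $\phi+\omega\psi$ in (15) gives
$$\int G\,\partial_p\phi=\frac\omega\eta\int\rho\,(1-\chi)\,\partial_s\phi+\frac{\omega^2}\eta\int\rho\,\partial_s\psi-\omega\int G\,\partial_p\psi.$$
Sum the bounds of Step 3 over dyadic strips, and use the local $L^2$ bound on $G$ for the last term. The three terms are at most constant multiples of
$$\frac{\omega\,\delta^{3/4}\ell}\eta=\frac{\omega^2\ell}\eta,\qquad\frac{\omega^2\ell^5}\eta,\qquad\omega\,\ell^4\delta^{-1/2}=\omega^{1/3}\ell^4.$$
All tend to zero when $\eta\ge\omega^2\ell^6$.

*Step 5: solution.* Passing to the limit in (16) gives
$$\sum_k\iint I\,(f_k+T\tau_k\partial_If_k)\,\Phi_k'\,dI\,ds=0.$$
On a core or the exterior, this says $f+T\bar\tau_kf'=0$.

On the swept edge, let $\alpha=\pi^{-1}\arccos(u/A)$. The two orbits with $I=S(u)$ exist for a fraction $\alpha$ of the period. The two with $I=S(-u)$ exist for a fraction $1-\alpha$, and the outer orbit for a fraction $1-2\alpha$.

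Change variables from $I$ to $u$, noting that $S(-u)$ decreases. The coefficient of $Tr'$ is $B(u)$, and the coefficient of $r$ is
$$2\alpha S(u)-2(1-\alpha)S(-u)+(1-2\alpha)S_0(u)=S(u)-S(-u).$$
By (5), therefore,
$$2\sqrt2\,\pi u\,r+TB(u)\,r'=0.$$
Integrating these equations and using continuity at the vertex gives (11).

In all three cases the subsequential limit is unique, which proves Theorem 1. Since $T$ was allowed to vary along the sequence, a diagonal argument also shows that $R_\nu(T)$ is continuous on $[0,\infty]\times(0,\infty)$. ∎

### D. Amplitude of the Noise-Averaged Trajectory

*High temperature.* By (12), $\langle x\rangle/\lambda$ is a smooth function of $(\lambda^{-2},F\lambda^{-3})$ and is odd in its second argument. Thus $\langle x\rangle=O(\lambda^{-2})$, and $|\langle x\rangle|\le C/(1+|p|)$ everywhere.

By (14), $\int|\partial_pf|\le2\pi/\sqrt T$. The phase-averaged momentum density is therefore at most $1/(2\sqrt T)$. Splitting at $|p|=\sqrt T$ gives $R_\nu\le CT^{-1/2}\ln T$ for $T\ge2$.

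*Nonvanishing.* The Gibbs density has positive amplitude, since its mean increases with $F$. Suppose that $0<\nu<\infty$ and $R_\nu=0$. Use cutoffs of $H$ in (9); this gives
$$\int(p^2-T)f=-\nu\int_0^{2\pi}\dot F\,m\,ds=0.$$
Together with (14), it implies $\int(pf+T\partial_pf)^2/f\le0$. Then $f$ is the Gibbs density, a contradiction. The case $\nu=\infty$ is treated below.

*Low temperature for $0<\nu<\nu_*$.* Here every $\Theta_k$ is positive, which is Neishtadt's capture condition [12]. Put $\mathcal Aw=\langle\nu\partial_sw+Qw\rangle$. For a function of $y$ alone,
$$\mathcal Aw_0=S_k^{-1}\big[-\Theta_ky\,w_0'+T\,\partial_y(y\tau w_0')\big].$$
Near the vertex, consider $w_1=\int_0^hy^{-2}dh'$. It is $C^1$ across the separatrix, and $\partial_p^2w_1=O(\tau)$. Since $\partial_sI|_h=\dot F\oint\xi\,dt\to\dot S_k$ as $h\to0$,
$$\mathcal Aw_1=O(|h|)-y^{-2}\left[\frac{I+\nu\,\partial_sI|_h}\tau+T\right]\le-c\,(\tau^{-1}+T)$$
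on a fixed small neighbourhood $|y-1|\le2\delta$. Cut $w_1$ off smoothly so that it vanishes for $|y-1|\ge3\delta$.

Choose $w_0$ equal to $y^3$ for $y\le1/2$, constant for $|y-1|\le\delta$, and linear at infinity, with $w_0'>0$ for all other $y>0$. Let $w=w_0+\epsilon w_1$. Fix $\epsilon$ so small that the drift of $w_0$ dominates where $w_1$ is cut off. For small $T$,
$$\mathcal Aw\le CT^3-c\,y^3\,\mathbf 1_{y\le1/2}-c\,Ty\,\mathbf 1_{y>1/2}.$$
By (9) and the finiteness of the moments, $\int f\mathcal Aw=0$. Hence
$$\int_{y\le1/2}y^3f=O(T^3),\qquad\int_{y>1/2}yf=O(T^2).\tag{19}$$
By Hölder's inequality, the first and second moments of $y$ on $y\le1/2$ are $O(T)$ and $O(T^2)$.

Let $\Omega(F)=(3x_+^2-1)^{1/2}$. Near the bottom of the right well, the orbit energy is $E=V(x_+)+\Omega I/2\pi+O(I^2)$, smoothly in $F$. Thus
$$\tau=\frac{2\pi}\Omega+O(I),\qquad\langle x\rangle=-\partial_FE|_I=x_+-\frac{\Omega'}{2\pi}I+O(I^2).$$
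Take a cutoff $\chi(I)$ that equals one near zero and is supported in $y<1/2$. Put $P_\pm=\int\chi f_\pm\,dI$ and $J=\int I\chi f_+\,dI$. Equations (9) and (19) give, with errors in $L^1(ds)$,
$$\dot P_\pm=O(T^2),\qquad\nu\dot J+J=2\pi TP_+/\Omega+O(T^2).$$

By uniqueness, $f$ is invariant under $(s,x,p)\mapsto(s+\pi,-x,-p)$. Hence $P_\pm=\frac12+O(T^2)$ and $J=\pi T\gamma+O(T^2)$, where $\gamma>0$ is the periodic solution of
$$\nu\dot\gamma+\gamma=1/\Omega.$$
The two wells contribute equally to $m_1$, and $R_{\rm w}>0$. This gives the expansion in (b), with
$$\kappa=-\frac1\pi\int_0^{2\pi}\Omega'(F)\,\gamma\,\cos s\,ds.\tag{20}$$

To see that $\kappa>0$, note that both $1/\Omega$ and $\Omega'=3x_+/\Omega^3$ are positive and strictly decreasing in $F$. They therefore increase on $0<s<\pi$. Only the even part $\gamma_e$ contributes to (20), and it satisfies
$$\gamma_e-\nu^2\ddot\gamma_e=1/\Omega,\qquad\dot\gamma_e(0)=\dot\gamma_e(\pi)=0.$$
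The maximum principle, applied to $\dot\gamma_e$, gives $\dot\gamma_e\ge0$ on $(0,\pi)$. So $\Omega'\gamma_e$ increases strictly there, and its cosine coefficient is negative.

*Height of the peak.* As $T\to0$, the Gibbs mean tends to $\operatorname{sgn}(F)\,x_+(|F|)$, whose first harmonic exceeds $4/\pi$. Fix a temperature with $R_0(T)>4/\pi$. By continuity, the same inequality holds for small $\nu$.

On the other hand, $R_{\rm w}$ is the first harmonic of $(x_++x_-)/2=-x_b/2$. Since $|F|=|x_b|(1-x_b^2)\ge\frac23|x_b|$, we have $R_{\rm w}\le3A/4$.

*Low temperature for $\nu=\infty$.* Laplace's method concentrates (11) on the deepest minima of $\mathcal E$.

If $W_{\rm w}>W_{\rm h}$, each well has mass $\frac12$ up to an exponentially small error, and $J=\frac12T\bar\tau_+(0)+O(T^2)$. The calculation above applies with $\gamma$ equal to the phase average of $1/\Omega$. This completes (b).

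If $W_{\rm h}>W_{\rm w}$, the law concentrates on $u=0$, and $R_\infty\to R_{\rm h}$. For $F>0$, the orbit with $H=0$ through the origin encloses an area greater than $4/3$. The hopping orbit lies inside it, so it has $x>0$ and energy $E<0$. Force balance and the virial identity give
$$\langle x^3\rangle=F+\langle x\rangle,\qquad E=\big\langle\tfrac34x^4-x^2-\tfrac32Fx\big\rangle.$$
The cubic $\frac34x^3-x^2-x+\frac75$ is positive for $x\ge0$, as one checks at its minimum $x=\frac29(2+\sqrt{13})$. Multiplying it by $x$ and averaging gives
$$F<\big(\tfrac25+\tfrac32F\big)\langle x\rangle<\langle x\rangle,$$
where we used $F<A_c<2/5$. Thus $R_{\rm h}>A$, which proves (c).

If the depths are equal, every limit point of $m_1$ is a convex combination of $R_{\rm w}$ and $R_{\rm h}$, and is positive. This completes (a).

*Comparison of the depths.* By (3), well orbits have $|x|\le\sqrt3$, so $V''\le8$. Sturm comparison for $d^2p/dt^2+V''p=0$ gives $\tau\ge2\pi/\sqrt8>2$. The orbit $I=S(-u)$ exists for at least half the period, so the second term of (7) gives $B\ge\sqrt2\,S(-A)/\pi$. Therefore
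$$W_{\rm h}\le\frac{\pi^2A^2}{S(-A)},\qquad W_{\rm w}\le\frac{S(-A)}2.$$
As $A\to0$, we have $W_{\rm h}\to0$, while $W_{\rm w}\to1/4$ by dominated convergence.

As $A\to A_c$, we have $S(-A)\to0$, so $W_{\rm w}\to0$. For $u\in[0.1,0.2]$, the periods in (7) remain bounded apart from logarithmic singularities at $F=\pm u$. The force crosses these values at a speed bounded below. Hence $B$ stays bounded on this interval, and $W_{\rm h}$ stays bounded away from zero. This proves (d). ∎

### E. Correlations and Spectral Peaks

At late times, the phase-averaged auto-correlation function approaches [8]
$$\frac1{2\pi}\int_0^{2\pi}m(s)\,m(s+\omega t)\,ds=\frac12\sum_{n\ge1,\ n\text{ odd}}|m_n|^2\cos n\omega t.$$
Its Fourier transform has a delta peak of weight $\frac\pi2|m_n|^2$ at frequency $n\omega$. Theorem 1 determines the limit of every such weight. Under the conditions of Theorem 2(b), the fundamental peak and the amplitude are largest at the same temperature.

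## III. Conclusions

We have found the non-perturbative periodic response of a slowly modulated, weakly damped double well. It is given by the one-dimensional problem (10) when modulation and damping act on the same time scale, and by the explicit law (11) when modulation is faster.

The noise strength $T\eta$ tends to zero throughout this limit, yet the amplitude still depends on $T$. Its smallness therefore cannot explain the overlap of the two trajectories reported in Ref. [3]. Such an overlap is compatible with our result, since a curve with a maximum takes equal values on its two sides. The insensitivity that does hold is to $\eta$ and $\omega$: both drop out when $\omega^2|\ln\omega|^6\le\eta\ll\omega$. In that range the resonance needs no matching of time scales.

Non-Boltzmann periodic states are known in other weakly damped driven systems [16]. So are cross-well motions of the Duffing oscillator [17] and exchanges of probability between driven attractors [18]. Equations (7) and (8) give the weights explicitly through repeated separatrix crossings, and show that synchronized hopping can be the dominant state below the static threshold.

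Some questions remain open. Theorem 1 gives no error bound at a particular value such as $\eta=0.03$, and the limit $T\to0$ is taken after $\eta,\omega\to0$. We have not determined the low-temperature state for $\nu_*\le\nu<\infty$, or shown that $W_{\rm w}-W_{\rm h}$ changes sign only once. At much weaker damping we expect, without proof, that the small jumps of the action at each crossing [19] will modify (11).

## References

1. R. Benzi, A. Sutera and A. Vulpiani, J. Phys. A **14**, L453 (1981).
2. L. Gammaitoni, P. Hänggi, P. Jung and F. Marchesoni, Rev. Mod. Phys. **70**, 223 (1998).
3. R. Ray and S. Sengupta, arXiv:nlin/0506039.
4. L. Gammaitoni, F. Marchesoni, E. Menichella-Saetta and S. Santucci, Phys. Rev. Lett. **62**, 349 (1989); L. Alfonsi, L. Gammaitoni, S. Santucci and A. R. Bulsara, Phys. Rev. E **62**, 299 (2000).
5. M. I. Dykman et al., arXiv:chao-dyn/9307006; N. G. Stocks, N. D. Stein and P. V. E. McClintock, J. Phys. A **26**, L385 (1993).
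6. P. S. Landa, I. A. Khovanov and P. V. E. McClintock, Phys. Rev. E **77**, 011111 (2008).
7. W. T. Coffey and Yu. P. Kalmykov, *The Langevin Equation*, 3rd ed. (World Scientific, 2012).
8. P. Jung and P. Hänggi, Phys. Rev. A **41**, 2977 (1990); **44**, 8032 (1991).
9. M. I. Freidlin, Physica D **137**, 333 (2000); S. Herrmann, P. Imkeller, I. Pavlyukevich and D. Peithmann, *Stochastic Resonance: A Mathematical Approach in the Small Noise Limit* (AMS, 2014); N. Berglund, arXiv:2007.08443.
10. H. A. Kramers, Physica **7**, 284 (1940).
11. M. I. Freidlin and A. D. Wentzell, Mem. Amer. Math. Soc. **109**, no. 523 (1994); M. Freidlin and M. Weber, Ann. Probab. **26**, 925 (1998); see also G. Wolansky, J. Differential Equations **83**, 300 (1990).
12. A. Neishtadt, *Averaging method for systems with separatrix crossing*, arXiv:1705.04347.
13. G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, *Martingale approach to some limit theorems*, Duke Turbulence Conference (1977). The correctors in Secs. II A and II C follow their perturbed test function method.
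14. J. C. Mattingly, A. M. Stuart and D. J. Higham, Stochastic Process. Appl. **101**, 185 (2002); C. Feng, H. Zhao and J. Zhong, arXiv:1904.08091.
15. J.-M. Bony, Journées Équations aux Dérivées Partielles (Saint-Jean-de-Monts, 1987), Exp. XVI.
16. H.-P. Breuer, W. Huber and F. Petruccione, Phys. Rev. E **61**, 4883 (2000); R. Ketzmerick and W. Wustmann, arXiv:1005.0757.
17. P. Holmes, Phil. Trans. R. Soc. A **292**, 419 (1979).
18. M. I. Dykman and M. A. Krivoglaz, Sov. Phys. JETP **50**, 30 (1979).
19. J. R. Cary, D. F. Escande and J. L. Tennyson, Phys. Rev. A **34**, 4256 (1986); A. I. Neishtadt, Sov. J. Plasma Phys. **12**, 568 (1986).
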